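\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wE}{\mathsf E}
\newcommand{\wN}{\mathsf N}

\begin{document}
\begin{frontmatter}
\title{On the Undecidability of First-Order Definable Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez asked which $H$-coloring problems are first-order definable on a fixed class of graphs. We prove that no algorithm answers this question for planar graphs, or for any other proper minor-closed class of unbounded tree-width. We determine exactly the minor-closed classes whose restricted dualities are decidable. We also prove that it is undecidable whether a given graph colors all $K_4$-free planar graphs, and that a first-order definable coloring of planar graphs need not come from a duality.
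\end{abstract}

\begin{keyword}
graph homomorphism \sep first-order logic \sep restricted duality \sep excluded minor \sep undecidability
\end{keyword}
\end{frontmatter}

\section{Introduction}

A graph $G$ is {\em $H$-colorable} if it has a homomorphism to $H$, which is written $G\rightarrow H$. Unless stated otherwise, graphs are finite, simple and non-empty. From the point of view of descriptive complexity, the simplest $H$-coloring problems are those expressed by a first-order sentence.

On the class of all finite relational structures these problems are completely known. Atserias \cite{Atserias} and Rossman \cite{Rossman} identified them with the finite homomorphism dualities, which had been described by Ne\v set\v ril and Tardif \cite{NT}. Larose, Loten and Tardif \cite{LLT} then gave an algorithm that recognizes them.

Many more colorings become definable when the input is restricted to a class $\mathcal C$. Say that $H$-coloring is {\em first-order definable on $\mathcal C$} if some first-order sentence holds in exactly those members of $\mathcal C$ that are $H$-colorable. Ne\v set\v ril and Ossona de Mendez posed the following problem.

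\begin{problem}[\cite{NOdM}]
\label{pb:main}
For a fixed class $\mathcal C$, find the graphs $H$ such that $H$-coloring is first-order definable on $\mathcal C$.
\end{problem}

The main source of examples is the following. Let $\mathcal F$ be a finite set of graphs. The pair $(\mathcal F,H)$ is a {\em restricted duality} of $\mathcal C$, and $H$ is a {\em restricted dual} for $\mathcal C$, if
$$
\forall G\in\mathcal C:\qquad G\rightarrow H\quad\iff\quad F\nrightarrow G\text{ for all }F\in\mathcal F.
$$
For example, Naserasr \cite{Naserasr} proved that a planar graph maps to the Clebsch graph if and only if it has no triangle. In a class with bounded expansion, and in particular in a proper minor-closed class, every finite set of connected graphs has a restricted dual \cite{GradIII}. Such a class therefore has definable colorings with non-bipartite targets of arbitrarily large odd-girth. The paper \cite{NOdM} studies the extent to which this property characterizes bounded expansion.

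We show that on the best known classes with bounded expansion Problem~\ref{pb:main} has no effective solution. Below, $\Sigma^0_2$ and $\Pi^0_1$ are the usual levels of the arithmetical hierarchy.

\begin{theorem}
\label{thm:main}
Let $\mathcal C$ be a class that contains all planar graphs and excludes some complete graph as a minor, and let $g\geq3$ be odd. The following questions about a given graph $H$ of odd-girth at least $g$ are undecidable:
\begin{enumerate}
\item Is $H$-coloring first-order definable on $\mathcal C$?
\item Is $H$ a restricted dual for $\mathcal C$?
\end{enumerate}
Both are $\Sigma^0_2$-hard. They are $\Sigma^0_2$-complete if membership in $\mathcal C$ is decidable.
\end{theorem}

Thus neither the definable targets nor the non-definable ones are recursively enumerable. In particular, neither set can be characterized by finite certificates that an algorithm could check.

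For dualities we obtain the exact boundary among minor-closed classes.

\begin{theorem}
\label{thm:minor}
For a minor-closed class $\mathcal C$ the following are equivalent:
\begin{enumerate}
\item it is decidable whether a given graph is a restricted dual for $\mathcal C$;
\item it is decidable whether a given pair $(\mathcal F,H)$ is a restricted duality of $\mathcal C$;
\item it is decidable whether two given graphs color the same members of $\mathcal C$;
\item $\mathcal C$ has bounded tree-width or is the class of all graphs.
\end{enumerate}
\end{theorem}

On planar graphs, a single very simple sentence already leads to undecidability. By the Four Color Theorem, all planar graphs are $H$-colorable if and only if $H$ contains $K_4$. Once $K_4$ is excluded, no criterion of this kind exists.

\begin{theorem}
\label{thm:K4}
It is undecidable whether all $K_4$-free planar graphs are $H$-colorable, for a given $K_4$-free graph $H$. This problem is $\Pi^0_1$-complete.
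\end{theorem}

The two questions in Theorem~\ref{thm:main} are different. In \cite{NOdM} they are identified for hereditary nowhere dense classes closed under disjoint unions, by means of a homomorphism preservation theorem of Dawar \cite{Dawar}. Dawar and Eleftheriadis \cite{DE} have since found that this theorem needs a stronger hypothesis, and that homomorphism preservation fails on planar graphs. We show that it fails there even for coloring problems. None of our proofs uses a preservation theorem.

\begin{theorem}
\label{thm:nodual}
There is a graph $H$ such that $H$-coloring is first-order definable on planar graphs, although $H$ is not a restricted dual for planar graphs.
\end{theorem}

We encode computations by tilings of rectangles, in the tradition of \cite{Berger,GR}. Theorem~\ref{thm:main} is similar in spirit to the undecidability of boundedness for Datalog \cite{GMSV}. The difficulty specific to colorings is that a homomorphism cannot test whether two vertices are distinct. An input may contain many overlapping images of a grid, and these need not carry any consistent computation. We prove that an excluded minor prevents this: two labeled copies of a large grid agree almost everywhere or almost nowhere (Lemma~\ref{lem:rigid}). We then use centered colorings to store one tile for each class of almost equal copies.

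Two natural questions are not settled here.

\begin{problem}
Is first-order definability of $H$-coloring decidable on every minor-closed class of bounded tree-width? Does Theorem~\ref{thm:K4} hold with $K_3$ in place of $K_4$?
\end{problem}

The rest of the paper proceeds as follows. Section~\ref{sec:copies} turns local rules on copies of fixed graphs into $H$-coloring problems. Section~\ref{sec:tilings} gives local rules that tile rectangles. Theorem~\ref{thm:K4} is proved in Section~\ref{sec:K4}. Section~\ref{sec:minor} studies grids in graphs with an excluded minor, and the other three theorems are proved in Section~\ref{sec:fo}.

\section{Colorings of Copies}
\label{sec:copies}

\subsection{Dualities for colored graphs}

A vertex coloring is {\em $p$-centered} if, in every connected subgraph that receives at most $p$ colors, some color appears exactly once. Such a coloring is proper. Moreover, any $p$ color classes induce a graph of tree-depth at most $p$, that is, a subgraph of the closure of a rooted forest with at most $p$ levels.

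\begin{theorem}[\cite{Treedepth}]
\label{thm:centered}
For all $t$ and $p$ there is $N$ such that every $K_t$-minor-free graph has a $p$-centered coloring with $N$ colors.
\end{theorem}

Let $\Gamma$ be a finite set. A {\em $\Gamma$-graph} is a graph with an arbitrary map from its vertices to $\Gamma$. Homomorphisms of $\Gamma$-graphs preserve this map. The next lemma is the colored form of the restricted duality theorem \cite{Treedepth,GradIII}; see Kun and Ne\v set\v ril \cite{KN} and Madelaine \cite{Madelaine}. We recall the proof because we need it to be effective.

\begin{lemma}
\label{lem:dual}
Fix $t$ and $r\geq2$. Given $\Gamma$ and a set $\mathcal F$ of connected $\Gamma$-graphs of order at most $r$, one can compute a $\Gamma$-graph $H$ such that
\begin{itemize}
\item no member of $\mathcal F$ maps to $H$;
\item every $K_t$-minor-free $\Gamma$-graph to which no member of $\mathcal F$ maps has a homomorphism to $H$.
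\end{itemize}
\end{lemma}

\begin{proof}
Let $N\geq r$ be given by Theorem~\ref{thm:centered} for $p=r$, and write $[N]=\{1,\dots,N\}$. Every $(\Gamma\times[N])$-graph of tree-depth at most $r$ maps to one of its subgraphs of order at most $b$, where $b$ is computable. To see this, record at each vertex of the rooted forest its color and the levels of the ancestors adjacent to it. Whenever two sibling subtrees, or two whole trees, are isomorphic with these records, map one onto the other. When this is no longer possible the order is bounded, by induction on the number of levels.

For an $r$-element set $I\subseteq[N]$, let $U_I$ be the disjoint union of all $(\Gamma\times I)$-graphs of order at most $b$ to which no member of $\mathcal F$ maps. The vertices of $H$ are the tuples $(\gamma,i,(u_I)_{I\ni i})$ in which each $u_I$ is a vertex of $U_I$ of color $(\gamma,i)$. Such a tuple has color $\gamma$. It is adjacent to $(\gamma',j,(u'_I)_{I\ni j})$ if $i\neq j$ and $u_Iu'_I$ is an edge for every $I\supseteq\{i,j\}$.

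Suppose that $F\in\mathcal F$ maps to $H$. Some $I$ contains the second coordinates of all vertices in the image. Projection to the coordinate $u_I$ maps $F$ to $U_I$, hence to one of its summands, a contradiction.

Let $G$ be as in the second item, with colors $\gamma(v)$, and let $c\colon V(G)\to[N]$ be $r$-centered. For each $I$, the subgraph induced by $c^{-1}(I)$ has a homomorphism $h_I$ to $U_I$. Then $v\mapsto(\gamma(v),c(v),(h_I(v))_{I\ni c(v)})$ maps $G$ to $H$.
\end{proof}

\subsection{Rules}

A {\em pattern} is a connected graph $Q$ together with a connected supergraph $Q^*$. When $Q^*$ is not specified it is equal to $Q$. A {\em copy} of the pattern in $G$ is the restriction to $Q$ of a homomorphism $Q^*\rightarrow G$.

A {\em rule system} consists of finitely many patterns, a finite set $T$ of {\em states}, and finitely many rules. A {\em rule} consists of a connected graph $R$, copies $\iota_1,\dots,\iota_j$ of patterns in $R$, and a set of {\em permitted} tuples in $T^j$. A {\em solution} on $G$ assigns a state $\sigma(f)$ to every copy $f$ of every pattern, so that
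$$
(\sigma(h\circ\iota_1),\dots,\sigma(h\circ\iota_j))
$$
is permitted for every rule and every homomorphism $h\colon R\rightarrow G$.

A vertex may lie in arbitrarily many copies, so in general a solution cannot be stored on the vertices. The following condition makes this possible. Let $p$ be the largest order of the graphs $Q$, and let $c$ be a $p$-centered coloring of $G$. Two copies $f,f'$ of the same pattern are {\em similar} if $c\circ f=c\circ f'$. A vertex $x$ of $Q$ is an {\em anchor} of $f$ if $\sigma(f')=\sigma(f)$ for every copy $f'$ similar to $f$ with $f'(x)=f(x)$. The solution $\sigma$ is {\em anchored} if, for every $p$-centered coloring, every copy has an anchor.

\begin{proposition}
\label{prop:rules}
Let $t$ be an integer and let $\mathcal O$ be a finite set of connected graphs. For every rule system there is a graph $H$ such that
\begin{enumerate}
\item if $G\rightarrow H$, then no member of $\mathcal O$ maps to $G$, and $G$ has a solution;
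\item if $G$ is $K_t$-minor-free, no member of $\mathcal O$ maps to $G$, and $G$ has an anchored solution, then $G\rightarrow H$.
\end{enumerate}
When all the other data are fixed, $H$ is computable from $T$ and the permitted tuples.
\end{proposition}

\begin{proof}
Let $N$ be given by Theorem~\ref{thm:centered}. A {\em table} is a partial map to $T$ from the set of triples $(Q,x,\kappa)$, where $Q$ is a pattern, $x\in V(Q)$ and $\kappa\colon V(Q)\to[N]$. Let $\Gamma$ be the set of pairs formed by an element of $[N]$ and a table. In a $\Gamma$-graph write $(c(v),\theta_v)$ for the color of $v$. A copy $f$ of $Q$ {\em reads} the state $s$ if
$$
\theta_{f(x)}(Q,x,c\circ f)=s\qquad\text{for some }x\in V(Q).
$$
A $\Gamma$-graph is {\em faulty} in each of the following cases:
\begin{itemize}
\item a member of $\mathcal O$ maps to it;
\item some copy reads no state;
\item for some rule and some homomorphism $h$ from its graph, the copies $h\circ\iota_1,\dots,h\circ\iota_j$ read states that form a tuple which is not permitted.
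\end{itemize}
Each fault is preserved by homomorphisms of $\Gamma$-graphs. Each is witnessed by a connected subgraph of order at most $r$, where $r\geq2$ bounds the orders of the members of $\mathcal O$ and of the graphs $Q^*$ and $R$. Apply Lemma~\ref{lem:dual} to the set of all faulty connected $\Gamma$-graphs of order at most $r$. The resulting $\Gamma$-graph is not faulty. Let $H$ be its underlying graph.

If $G\rightarrow H$, pull the colors back to $G$. The result is not faulty, and we get a solution by giving each copy a state that it reads.

Conversely, let $G$ be as in (2), with an anchored solution $\sigma$, and let $c\colon V(G)\to[N]$ be $p$-centered. For every copy $f$ of a pattern $Q$ and every anchor $x$ of $f$, put $\theta_{f(x)}(Q,x,c\circ f)=\sigma(f)$. Leave all other entries undefined. A copy $f'$ that writes or reads this entry is similar to $f$ and satisfies $f'(x)=f(x)$, so $\sigma(f')=\sigma(f)$. Hence the tables are well defined, and every copy reads its own state and no other. This $\Gamma$-graph is not faulty, so $G\rightarrow H$.
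\end{proof}

Anchors will be found with the next lemma, in which a $p$-centered coloring is fixed.

\begin{lemma}
\label{lem:center}
Let $f$ be a copy of $Q$ and let $S$ be a connected subgraph of $Q$. There is a vertex $x$ of $S$, called a {\em center} of $S$, such that every copy similar to $f$ that agrees with $f$ somewhere on $S$ agrees with $f$ at $x$.
\end{lemma}

\begin{proof}
The union of the graphs $f'(S)$ over all these copies $f'$ is connected, and it receives the same colors as $f(S)$. So some color $c(f(x))$ with $x\in S$ appears in it exactly once. Each $f'(x)$ has this color, and hence equals $f(x)$.
\end{proof}

\begin{corollary}
\label{cor:wheel}
Let $f$ be a copy of a wheel $Q$. There is a vertex $x$ such that every copy similar to $f$ that agrees with $f$ at $x$ agrees with $f$ at the hub and at three vertices of the rim.
\end{corollary}

\begin{proof}
Wheels are $3$-connected. Choose in turn centers $x_1,x_2,x_3$ of $Q$, $Q-x_1$ and $Q-x_1-x_2$. Let $x$ be a fourth vertex, equal to the hub if the hub has not been chosen yet. As $x$ lies in all three subgraphs, agreement at $x$ gives agreement at $x_1,x_2,x_3$.
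\end{proof}

\section{Tilings}
\label{sec:tilings}

\subsection{Frames}

A {\em letter} is an element of
$$
\Sigma=\{\text{left},\text{middle},\text{right}\}\times\{\text{bottom},\text{middle},\text{top}\}.
$$
Its two components are its horizontal and its vertical {\em type}. For $a,b\geq1$ let $D_{a,b}=\{0,\dots,a\}\times\{0,\dots,b\}$. The {\em standard letter} of $(i,j)\in D_{a,b}$ has horizontal type left if $i=0$, right if $i=a$, and middle otherwise. Its vertical type is defined in the same way.

A {\em site system} consists of
\begin{itemize}
\item a finite set of {\em sites}, each with a letter;
\item two partial injections on this set, called {\em east} and {\em north};
\item a set of {\em squares}, which are quadruples $(s_{00},s_{10},s_{01},s_{11})$ of sites such that $s_{1j}$ is east of $s_{0j}$ and $s_{i1}$ is north of $s_{i0}$, for $i,j\in\{0,1\}$.
\end{itemize}
Thus a site has at most one neighbor in each of the four directions. A square is {\em proper} if its letters are the standard letters of a unit square of some $D_{a,b}$. In a proper square, the horizontal type is constant in each column, the western column is not right and the eastern column is not left. The corresponding statements hold for the rows.

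An {\em array} of size $(a,b)$ is a map $A$ from $D_{a,b}$ to the sites that takes unit squares to proper squares, and such that $A(0,0)$ has the letter (left, bottom). The site $A(i,j)$ is then left exactly when $i=0$, and it can be right only when $i=a$. The same holds vertically. An array is a {\em frame} if $A(a,b)$ has the letter (right, top). All the letters of a frame are standard.

\begin{lemma}
\label{lem:arrays}
If two arrays satisfy $A(i,j)=A'(i',j')$, then $(i,j)=(i',j')$, and the arrays agree wherever both are defined. Consequently frames are injective, and distinct frames have disjoint images.
\end{lemma}

\begin{proof}
Both $i$ and $i'$ are the number of westward steps from this site to the first left site. In the same way $j=j'$. The agreement spreads over the intersection of the two domains because neighbors are unique. If both arrays are frames, the first right site and the first top site met from $A(i,j)$ determine their sizes, so they are equal.
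\end{proof}

\subsection{Tiling systems}

A {\em tiling system} consists of a finite non-empty set of {\em tiles} and a set of permitted $2\times2$ {\em windows}, whose entries are pairs of a letter and a tile. It {\em accepts} $(a,b)$ if tiles can be placed on $D_{a,b}$ so that, with the standard letters, every window is permitted.

We want to impose the windows on the frames of a site system and nowhere else. A {\em marking} gives each site a tile, and declares some sites {\em reached} and some sites {\em active}. It is {\em valid} if every proper square satisfies the following conditions.
\begin{itemize}
\item[(M1)] If $s_{01}$ is left or reached, and $s_{10}$ is bottom or reached, then $s_{11}$ is reached.
\item[(M2)] If $s_{11}$ is reached and has the letter (right, top), then it is active.
\item[(M3)] If $s_{11}$ is active, then all four sites are active, and their letters and tiles form a permitted window.
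\end{itemize}

\begin{lemma}
\label{lem:marking}
A site system has a valid marking if and only if the tiling system accepts the size of each of its frames.
\end{lemma}

\begin{proof}
Take a valid marking and a frame $A$ of size $(a,b)$. By (M1) and induction on $i+j$, the site $A(i,j)$ is reached whenever $i,j\geq1$. By (M2) the site $A(a,b)$ is active. By (M3) the whole frame is active, and its tiles show that $(a,b)$ is accepted.

Conversely, suppose that all sizes of frames are accepted. Declare a site reached if it is the corner $A(a,b)$ of an array of some size $(a,b)$. Declare it active if it lies in a frame. By Lemma~\ref{lem:arrays} we can tile the frames independently. The other sites get arbitrary tiles.

Condition (M2) is clear. In (M3), let $s_{11}=A(i,j)$ for a frame $A$. As $s_{11}$ is neither left nor bottom, we have $i,j\geq1$. By uniqueness of neighbors the square is a square of $A$, so (M3) holds.

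We check (M1). If $s_{01}$ is left and $s_{10}$ is bottom, the square itself is an array. Suppose that $s_{01}$ is left and $s_{10}$ is the corner $A(a,b)$ of an array. Then $s_{00}=A(a-1,b)$ is left, so $a=1$, and we extend $A$ by the row $s_{01},s_{11}$. The case where $s_{01}$ is reached and $s_{10}$ is bottom is symmetric. Finally, let $s_{01}=A(a,b)$ and $s_{10}=A'(a',b')$ be corners of arrays. Then
$$
A(a,b-1)=s_{00}=A'(a'-1,b').
$$
By Lemma~\ref{lem:arrays} we have $a'=a+1$ and $b'=b-1$, and the two arrays are compatible. Their union, with $s_{11}$ placed at $(a+1,b)$, is an array.
\end{proof}

By a {\em machine} we mean a deterministic Turing machine with a distinguished state, which runs forever from the left end of a blank one-way infinite tape. Let $S(M)$ be the set of all $a\geq1$ such that $M$ is in the distinguished state after $a$ steps. A machine can list a given recursively enumerable set and signal each new element. Hence finiteness of $S(M)$ is $\Sigma^0_2$-hard and emptiness of $S(M)$ is $\Pi^0_1$-hard \cite{Soare}.

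\begin{lemma}
\label{lem:machine}
From a machine $M$ one can compute a tiling system that accepts all pairs except the pairs $(a,a)$ with $a\in S(M)$.
\end{lemma}

\begin{proof}
This is the usual computation table. The tile at $(i,j)$ has three components. The first is the sign of $i-j$, which is prescribed on the left and bottom sides and is constant along diagonals. The second records the tape positions $i-1,i,i+1$ after $j$ steps, including the head and the state. The head is lost if it leaves through the right side. The windows determine this component row by row. The third component is a bit that is constant along each row, and must be $1$ in a row where the head is in the distinguished state.

We forbid the combination of the letter (right, top), the sign $0$ and the bit $1$. This has no effect when $a\neq b$. When $a=b$ the head is never lost, and a tiling exists exactly when $a\notin S(M)$.
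\end{proof}

\section{$K_4$-Free Planar Graphs}
\label{sec:K4}

In this section $G$ is planar and $K_4$-free. A {\em flag} is a homomorphism to $G$ from the wheel with five spokes. We write it as $\varphi=(v;u_0,\dots,u_4)$, where $v$ is the image of the hub.

\begin{lemma}
\label{lem:flag}
Flags are injective. Two flags that agree at the hub and at three vertices of the rim are equal.
\end{lemma}

\begin{proof}
The neighborhood of $v$ is outerplanar and triangle-free. Hence a closed walk of length $5$ in it is an induced cycle, which bounds an inner face of a fixed outerplanar drawing. Two distinct inner faces share at most two vertices. Otherwise, new vertices in these two faces and in the outer face would give a drawing of $K_{3,3}$. So the two flags have the same rim, and they differ by a symmetry of the pentagon that fixes three vertices. This symmetry is the identity.
\end{proof}

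We define two operations on flags, written on the right. The first is the rotation
$$
\varphi\beta=(v;u_1,u_2,u_3,u_4,u_0).
$$
The second moves the hub to $u_0$: we let $\varphi\alpha$ be the flag of the form
$$
(u_0;v,u_4,w,w',u_1),
$$
if there is one. It is unique by Lemma~\ref{lem:flag}, and then $\varphi\alpha\alpha=\varphi$. Every word in $\alpha$ and $\beta$ therefore acts on flags as a partial injection.

Put $\tau=\alpha\beta^3$, and choose distinct primes $p_\lambda\geq7$ for $\lambda\in\Sigma$. A flag {\em has the letter $\lambda$} if $\varphi\tau^{2p_\lambda}=\varphi$. A flag with two letters would satisfy $\varphi\tau^2=\varphi$. This is impossible, since the hub of $\varphi\tau^2$ is the vertex $w'\neq v$.

Any two words $\wE,\wN$ now define a site system on $G$. The sites are the flags that have a letter. East and north are given by $\wE$ and $\wN$. The squares are the quadruples of sites $(\varphi,\varphi\wE,\varphi\wN,\varphi\wE\wN)$ with $\varphi\wE\wN=\varphi\wN\wE$.

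\begin{lemma}
\label{lem:words}
The words $\wE,\wN$ can be chosen so that, for all $a,b\geq1$, some $K_4$-free planar graph has a frame of size $(a,b)$.
\end{lemma}

\begin{proof}
Let $X$ be a simple cubic plane graph, possibly infinite, whose faces are bounded by cycles. Truncate every vertex, that is, replace it by a triangle. Call the resulting vertices {\em small}. In each old face add a vertex adjacent to all the small vertices of that face. This gives a triangulation $\Delta(X)$. The neighborhood of a small vertex is an induced $5$-cycle, and the face vertices are pairwise non-adjacent. So $\Delta(X)$ is $K_4$-free.

A directed edge $(v,u_0)$ with $v$ small determines a flag, in which the neighbors of $v$ are listed counterclockwise. On these flags $\beta$ turns the directed edge around its tail, and $\alpha$ reverses it if both ends are small. Thus every walk through small vertices is traced by a word. If $u_1$ is a face vertex, then $\tau$ advances the directed edge by one step around $u_1$. For a face of $X$ of length $q$ the edge returns after $2q$ steps.

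Let $X$ be the hexagonal lattice. Choose a face $F$ and a vertex $w$ of $F$. Choose two translations of $X$ that generate a lattice $L\cong\Z^2$ in which the translates of $F$ are far apart. The small vertices that do not come from translates of $w$ induce a connected $L$-invariant subgraph $Y$ of $\Delta(X)$. Choose a directed edge $\delta$ of $Y$ whose flag has the vertex of $F$ as its entry $u_1$. Let $\wE$ and $\wN$ trace walks in $Y$ from $\delta$ to its images under the two translations.

Given $a$ and $b$, modify $X$ as follows. For $z\in D_{a,b}$ with standard letter $\lambda$, truncate the vertex $w+z$. This lengthens the face $F+z$ by one. Repeat at one of the new vertices of this face until the face has length $p_\lambda$. Call the result $X'$. The graph $Y$, and the positions of its edges around its vertices, are the same in $\Delta(X')$ as in $\Delta(X)$. Hence the flags $\delta+z$ with $z\in D_{a,b}$ are related by $\wE$ and $\wN$ as in a grid, and they have the standard letters. They form a frame in any finite subgraph of $\Delta(X')$ that contains all the wheels involved.
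\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
Given a machine $M$, take the tiling system of Lemma~\ref{lem:machine}. We define a rule system whose only pattern is the wheel with five spokes. A state consists of a tile and the two bits ``reached'' and ``active''.

To say that four flags form a square with four given letters is to say that there exist finitely many flags with prescribed coincidences among their vertices. Gluing wheels according to these coincidences gives a connected graph $R$ whose homomorphisms to $G$ are the witnesses of such squares. For proper squares $R$ has no loop, by Lemma~\ref{lem:words}. So (M1)--(M3) are expressed by finitely many rules. A $K_4$-free planar graph has a solution exactly when its site system has a valid marking. By Corollary~\ref{cor:wheel} and Lemma~\ref{lem:flag}, every solution on such a graph is anchored.

Apply Proposition~\ref{prop:rules} with $t=5$ and $\mathcal O=\{K_4\}$. We obtain a $K_4$-free graph $H$, computable from $M$. By Lemma~\ref{lem:marking}, a $K_4$-free planar graph is $H$-colorable if and only if it has no frame of size $(a,a)$ with $a\in S(M)$. By Lemma~\ref{lem:words}, all $K_4$-free planar graphs are $H$-colorable if and only if $S(M)=\emptyset$. This proves $\Pi^0_1$-hardness, and membership in $\Pi^0_1$ is clear.
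\end{proof}

\section{Classes with an Excluded Minor}
\label{sec:minor}

Flags do not continue uniquely when only a larger complete minor is excluded. We replace them by large grids, which continue uniquely up to a small error. Fix $t\geq5$ and an odd integer $g\geq3$.

\subsection{Labels}

We first encode a finite set of labels $\{1,\dots,m\}$ by planar graphs of odd-girth $g$. For odd $r>g$, the {\em $g$-wheel} $W_r$ consists of a cycle of length $r$, called the rim, and a hub joined to all vertices of the rim by internally disjoint paths of length $(g-1)/2$. Its odd-girth is $g$. Its cycles of length $g$ are its $r$ sectors, each formed by an edge of the rim and two spokes.

For $1\leq\lambda\leq m$ put
$$
r_\lambda=g+2\lambda,\qquad s_\lambda=g+4m+2-2\lambda.
$$
Note that $r_\lambda<s_\mu$ for all $\lambda,\mu$. The {\em gadget} $L_\lambda$ is obtained from $W_{r_\lambda}$ and $W_{s_\lambda}$ by identifying a rim vertex of the first with the hub of the second. Its root is the hub of the first. A vertex of a graph $G$ {\em has the label $\lambda$} if it is the image of the root under a homomorphism $L_\lambda\rightarrow G$.

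A graph is {\em clean} if its odd-girth is at least $g$ and none of its vertices has two labels. Equivalently, no member of $\mathcal O$ maps to it, where $\mathcal O$ consists of the odd cycles shorter than $g$ and the graphs obtained by identifying the roots of two different gadgets.

Let $Q$ be a graph in which a label is prescribed for each vertex. We denote by $Q^*$ the graph obtained by attaching the corresponding gadget, by its root, to each vertex. If $Q$ is planar, so is $Q^*$. If $Q$ is connected we regard it as a pattern. Its copies are the homomorphisms that take each vertex to a vertex with the prescribed label.

\begin{lemma}
\label{lem:labels}
If $Q\rightarrow C_g$, then $Q^*$ is clean, and its labeled vertices are exactly the vertices of $Q$, with their prescribed labels.
\end{lemma}

\begin{proof}
Every cycle of $Q^*$ lies in $Q$ or in one $g$-wheel, so the odd-girth is $g$. For a vertex $w$, let $O(w)$ be the graph formed by the edges opposite to $w$ on the $g$-cycles through $w$. The contributions to $O(w)$ of $Q$ and of the different $g$-wheels are disjoint. The contribution of $Q$ is bipartite, since a homomorphism to $C_g$ maps it to one edge. A $g$-wheel contributes its rim if $w$ is its hub, and at most two edges otherwise.

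A homomorphism $W_r\rightarrow Q^*$ maps sectors onto $g$-cycles. If it takes the hub to $w$, it therefore takes the rim to an odd closed walk in $O(w)$. So it takes the hub and the rim to the hub and the rim of one of the attached $g$-wheels, and this rim has length at most $r$.

Consider a homomorphism $L_\lambda\rightarrow Q^*$. Its root and first rim go to the root and first rim of some attached gadget $L_\mu$, with $r_\mu\leq r_\lambda$. Its second hub goes to a hub on this rim, which is the second hub of the same gadget. Thus $s_\mu\leq s_\lambda$. The two inequalities give $\mu=\lambda$.
\end{proof}

\subsection{Rigidity of grids}

We regard $\Z^2$ as the infinite grid graph. A {\em rectangle} is a product of two finite intervals of integers. A set of points is {\em $\ell$-spread} if any two of its points differ by at least $\ell$ in both coordinates.

Let $J$ be the graph with vertices $x_{ij},y_{ij},z_{ij}$, for $1\leq i,j\leq t$, which is the union of
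\begin{itemize}
\item the {\em rows} $x_{i1}z_{i1}x_{i2}z_{i2}\cdots x_{it}z_{it}$,
\item the {\em columns} $y_{1j}z_{1j}y_{2j}z_{2j}\cdots y_{tj}z_{tj}$,
\item the edges $x_{ij}y_{ij}$.
\end{itemize}
It has maximum degree $4$. It is planar, as one sees by placing $x_{ij},y_{ij},z_{ij}$ at $(2j-1,2i)$, $(2j,2i-1)$ and $(2j,2i)$.

\begin{lemma}
\label{lem:route}
There is an integer $\ell$ with the following property. Let $D$ be a rectangle, and let $D^+$ be obtained by enlarging $D$ by $\ell$ in each of the four directions. For every bijection from $V(J)$ to an $\ell$-spread subset of $D$, the grid $D^+$ contains a subdivision of $J$ with its branch vertices at the prescribed points.
\end{lemma}

\begin{proof}
The two coordinates define two linear orders on $V(J)$. For each of the finitely many pairs of orders, fix a plane drawing of $J$ in which the vertices have distinct coordinates in these orders, and the edges consist of finitely many horizontal and vertical segments. Such a drawing exists. Indeed, a homeomorphism of the plane moves the vertices of a drawing to any prescribed points, and the edges can then be made rectilinear because the degrees are at most $4$.

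Let $\ell$ exceed the total number of vertices and bends in each of these drawings. Given an $\ell$-spread placement, take the drawing for its pair of orders. There is an increasing map from the abscissas of the vertices and bends to the integers which takes the vertices to their prescribed abscissas and stays within the range of $D^+$. The same holds for the ordinates. Applying both maps gives the subdivision.
\end{proof}

Fix $\ell$, keep the notation $D^+$, and put $k=4t^2$. A set of points is {\em large} if it contains a $2\ell$-spread set of $k$ points, and {\em thin} otherwise.

The next lemma is the main step. Its proof is a variant of the principle, familiar from \cite{RS13}, that a grid with many crossings has a large complete minor.

\begin{lemma}
\label{lem:rigid}
Let $G$ be $K_t$-minor-free and let $D$ be a rectangle. Let $f,f'\colon D^+\rightarrow G$ be injective homomorphisms such that $f(u)=f'(v)$ implies $u=v$. Then one of the sets
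$$
X=\{u\in D: f(u)=f'(u)\}\qquad\text{and}\qquad D\setminus X
$$
is thin.
\end{lemma}

\begin{proof}
Suppose that both are large. Place the vertices $z_{ij}$ on a $2\ell$-spread subset of $D\setminus X$. Take a $2\ell$-spread set of $4t^2$ points in $X$, and discard each point that differs from some $z_{ij}$ by less than $\ell$ in some coordinate. Each $z_{ij}$ discards at most two points. We place the $2t^2$ vertices $x_{ij},y_{ij}$ on the remaining ones. The placement is $\ell$-spread, so Lemma~\ref{lem:route} gives a subdivision of $J$ in $D^+$.

Let $P_i$ be the subdivided row $i$. Let $P'_j$ be the subdivided column $j$ together with the subdivided edges $y_{ij}x_{ij}$, without their ends $x_{ij}$. The sets $P_i$ are pairwise disjoint, and so are the sets $P'_j$. Moreover $P_i\cap P'_j=\{z_{ij}\}$, and $f(z_{ij})\neq f'(z_{ij})$. Hence the $2t$ connected sets $f(P_i)$ and $f'(P'_j)$ are pairwise disjoint. The vertex $f(x_{ij})=f'(x_{ij})$ lies in $f(P_i)$ and has a neighbor in $f'(P'_j)$. Thus $K_{t,t}$, and with it $K_t$, is a minor of $G$, a contradiction.
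\end{proof}

\subsection{Sites}

Put $n=2\ell\cdot4^k$. For $z\in\Z^2$, the {\em block} $B_z$ is $nz+\{0,\dots,n-1\}^2$. Considering a maximal $2\ell$-spread subset, we see that a thin set is covered by fewer than $4k\ell$ rows and fewer than $4k\ell$ columns. It therefore has fewer than $8k\ell n$ points in a block. As $n\geq24k\ell$,
\begin{equation}
\label{eq:three}
\text{a block is not covered by three thin sets.}
\end{equation}

We use the set of labels $(\Z/3n\Z)^2\times\Sigma$. A labeled vertex of a clean graph thus has a {\em position} and a letter. Let $G$ be clean and $K_t$-minor-free. A {\em chart} is a homomorphism $f$ from a rectangle to $G$ such that each $f(u)$ is labeled and has position $u$ modulo $3n$. We identify charts that differ by a translation of the domain in $3n\Z^2$. Two charts on the same rectangle, with at most $3n$ points on each side, satisfy the assumptions on $f,f'$ in Lemma~\ref{lem:rigid}. This applies to $D^+$ when $D$ is a union of at most $2\times2$ blocks.

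A {\em cell} is a chart $f$ on some $B_z^+$ such that all vertices of $f(B_z)$ have the same letter. This is the letter of the cell. Two cells on $B_z^+$ are {\em equivalent} if they agree on a large subset of $B_z$. By Lemma~\ref{lem:rigid} they then differ on a thin subset of $B_z$. By \eqref{eq:three}, this relation is reflexive and transitive. Its classes are the {\em sites} of $G$. Equivalent cells have the same letter.

A site $s'$ is east of $s$ if there is a chart on some $(B_z\cup B_{z+(1,0)})^+$ whose restrictions to $B_z^+$ and $B_{z+(1,0)}^+$ are cells in $s$ and $s'$. North is defined in the same way. Four sites form a square if they are represented by the four restrictions of one chart on $D^+$, where $D$ is a union of $2\times2$ blocks.

\begin{lemma}
These definitions give a site system.
\end{lemma}

\begin{proof}
We must show that neighbors are unique. Let $D$ be the union of two adjacent blocks. Consider two charts on $D^+$ that agree on a large subset of one block. By Lemma~\ref{lem:rigid} they differ on a thin subset of $D$. By \eqref{eq:three} they agree on a large subset of the other block.
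\end{proof}

The cells are the copies of finitely many patterns. There is one pattern for each $z\in\{0,1,2\}^2$ and each assignment of letters to $B_z^+$ that is constant on $B_z$.

\begin{lemma}
\label{lem:anchor}
Every assignment of states to cells that is constant on sites is anchored.
\end{lemma}

\begin{proof}
Fix a $p$-centered coloring, where $p=(n+2\ell)^2$, and a cell $f$ on $B_z^+$. We choose square grids $B_z=S_1\supset S_2\supset\dots\supset S_k$, where $S_i$ has $n/4^{i-1}$ points on each side. Given $S_i$, let $x_i$ be a center of $S_i$ as in Lemma~\ref{lem:center}. Let $S_{i+1}$ lie in a corner of $S_i$ farthest from $x_i$. All its points differ from $x_i$ by at least $n/4^i\geq2\ell$ in both coordinates. So $\{x_1,\dots,x_k\}$ is large.

The point $x_k$ lies in every $S_i$. A cell that is similar to $f$ and agrees with it at $x_k$ therefore agrees with it at every $x_i$, and is equivalent to it. Thus $x_k$ is an anchor of $f$.
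\end{proof}

\begin{theorem}
\label{thm:represent}
From a tiling system one can compute a graph $H$ of odd-girth at least $g$ with the following property. A $K_t$-minor-free graph is $H$-colorable if and only if it is clean and the tiling system accepts the size of each of its frames.
\end{theorem}

\begin{proof}
Take the patterns of cells. A state consists of a tile and the two bits ``reached'' and ``active''. There are two kinds of rules. For the first kind, $R$ is obtained by gluing two graphs $Q^*$, for patterns on the same $B_z^+$, along a large subset of $B_z$. The two states are required to be equal. For the second kind, $R=Q^*$, where $Q$ is a labeled grid $D^+$ that describes a chart of a proper square. The states of its four cells are required to satisfy (M1)--(M3).

On a clean $K_t$-minor-free graph, the solutions are exactly the valid markings of its site system. All of them are anchored, by Lemma~\ref{lem:anchor}. The theorem follows from Proposition~\ref{prop:rules} and Lemma~\ref{lem:marking}. The graph $H$ is $H$-colorable, hence clean, so its odd-girth is at least $g$.
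\end{proof}

Finally we realize frames in planar graphs. For $a,b\geq1$, let $D$ be the union of the blocks $B_z$ with $z\in D_{a,b}$, and let $Q$ be the grid $D^+$. Give a point $u$ of $Q$ the position $u$ modulo $3n$ and the standard letter of the nearest of these blocks. Put
$$
G(a,b)=Q^*.
$$
This graph is planar, and it is clean by Lemma~\ref{lem:labels}. By the same lemma a chart takes its values in $Q$. Since it preserves positions, it is a translation by an element of $3n\Z^2$. The cells are therefore the inclusions of the grids $B_z^+$ with $z\in D_{a,b}$, and no two of them are equivalent. Hence $G(a,b)$ has exactly one frame, and its size is $(a,b)$.

\section{First-Order Definability}
\label{sec:fo}

We now prove the remaining theorems of the introduction. For a machine $M$, let $H_M$ be the graph given by Lemma~\ref{lem:machine} and Theorem~\ref{thm:represent}. A $K_t$-minor-free graph is $H_M$-colorable exactly when it is clean and has no frame of size $(a,a)$ with $a\in S(M)$.

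\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t\geq5$ such that all graphs in $\mathcal C$ are $K_t$-minor-free.

Suppose that $S(M)$ is finite. We show that $H_M$ is a restricted dual for $\mathcal C$. Let $G\in\mathcal C$ be a graph that is not $H_M$-colorable. If $G$ is not clean, it has a subgraph of bounded order that is not clean. Otherwise $G$ has a frame of size $(a,a)$ with $a\in S(M)$. Choose a chart for each of its $a^2$ squares. Let $G'$ be the union of the images of these charts and of images of gadgets that witness their labels. Whether two cells are equivalent depends only on the two maps, so $G'$ also has a frame of size $(a,a)$. Its order is bounded because $S(M)$ is finite.

In both cases $G$ has a subgraph of order at most $q$ that is not $H_M$-colorable, where $q$ does not depend on $G$. Let $\mathcal F$ be the set of all graphs of order at most $q$ that are not $H_M$-colorable. Then $(\mathcal F,H_M)$ is a restricted duality of $\mathcal C$. In particular $H_M$-coloring is first-order definable on $\mathcal C$.

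Suppose now that $S(M)$ is infinite, and that a sentence $\Phi$ defines $H_M$-colorability on planar graphs. By Hanf locality \cite[Chapter~4]{Libkin}, there is $d$ such that two graphs agree on $\Phi$ whenever some bijection between their vertex sets preserves the isomorphism types of the rooted balls of radius $d$.

Take $a\in S(M)$ sufficiently large, and two disjoint copies of $G(a,a)$. Between the first and the last column of blocks, their labels are invariant under horizontal translation by $3n$. Cut the first copy along a vertical line near its middle, and the second along the line $3n$ further to the right. Exchange the two right parts, keeping every gadget with its root. This preserves the types of all balls of radius $d$, and it transforms
$$
G(a,a)+G(a,a)\qquad\text{into}\qquad G(a-3,a)+G(a+3,a).
$$
Both graphs are planar. The second is $H_M$-colorable and the first is not, a contradiction. So $H_M$-coloring is not first-order definable on $\mathcal C$, and $H_M$ is not a restricted dual.

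Thus the computable map $M\mapsto H_M$ reduces finiteness of $S(M)$ to each of the two questions. If $\mathcal C$ is decidable, both questions are in $\Sigma^0_2$: they ask for a sentence, or a finite set of graphs, that gives the correct answer on every $G\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Suppose that (4) fails. Then $\mathcal C$ excludes some $K_t$, and it contains all planar graphs by the grid minor theorem \cite{RS5}. Theorem~\ref{thm:main} shows that (1) fails. The pair $(\mathcal O,H_M)$ is a restricted duality of $\mathcal C$ if and only if $S(M)=\emptyset$, as the graphs $G(a,a)$ show. So (2) fails. Fix a machine $M_0$ with $S(M_0)=\emptyset$. Then $H_M$ and $H_{M_0}$ color the same members of $\mathcal C$ if and only if $S(M)=\emptyset$. So (3) fails.

Suppose that $\mathcal C$ has tree-width at most $w$. It has finitely many excluded minors \cite{RS20}, so it is definable in monadic second-order logic. For a sentence of this logic one can decide whether it has a model of tree-width at most $w$, and whether it has infinitely many \cite{CE}. The first test gives (2) and (3). Since $\mathcal C$ is closed under subgraphs, $H$ is a restricted dual if and only if $\mathcal C$ contains only finitely many graphs that are not $H$-colorable although all their proper subgraphs are. These graphs are defined by a monadic second-order sentence, so the second test gives (1).

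Suppose finally that $\mathcal C$ is the class of all graphs. Two graphs color the same graphs exactly when each maps to the other. If $H$ has an edge, then all members of $\mathcal F$ in a duality $(\mathcal F,H)$ must be non-bipartite. A graph of large girth and large chromatic number \cite{Erdos} shows that no such duality exists. If $H$ has no edge, then $(\mathcal F,H)$ is a duality exactly when every member of $\mathcal F$ has an edge and some member is bipartite. So (1)--(3) hold.
\end{proof}

As in the planar example of Dawar and Eleftheriadis \cite{DE}, the last proof uses the fact that a closed ring between two vertices leaves no room for other common neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:nodual}]
Take $t=5$, $g=3$, and the six labels $\top,\bot,0,1,2,*$. Let $G$ be a clean planar graph. For distinct vertices $x,y$, let $B(x,y)$ be the subgraph induced by their common neighbors. It has maximum degree at most $2$, since $G$ contains no $K_{3,3}$. If it contains a cycle, it has no vertex outside this cycle, since $G$ has no $K_5$ minor.

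A {\em piece} consists of two {\em poles} $x,y$, labeled $\top$ and $\bot$, and a path $z^-zz^+$ in $B(x,y)$. We require the labels of the path to be $i-1,i,i+1$ modulo $3$ for some $i$, where $*$ is read as $0$. Pieces are the copies of finitely many labeled wheels with four spokes and hub $z$. A piece is {\em starred} if its hub has the label $*$. A piece $f'$ {\em follows} $f$ if they have the same poles and the path of $f'$ begins with the last two vertices of the path of $f$.

Consider the rule system with three states and the following rules. If $f'$ follows $f$, their states are different when $f'$ is starred, and equal otherwise. Let $H$ be given by Proposition~\ref{prop:rules}, for the set $\mathcal O$ that defines clean graphs.

Every solution on $G$ is anchored. Indeed, suppose that two distinct copies of a pattern agree at the hub and at three vertices of the rim. The two images of the fourth rim vertex and the image of the opposite rim vertex are distinct, and they have three common neighbors. This gives a $K_{3,3}$. So Corollary~\ref{cor:wheel} provides anchors, and $G$ is $H$-colorable if and only if it has a solution.

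A piece is determined by its poles and its hub. Hence the relation ``follows'' divides the pieces into directed paths and directed cycles. A solution exists unless some directed cycle has exactly one starred piece. The hubs of a directed cycle run once around a cycle of $B(x,y)$, and so through all of $B(x,y)$. It follows that a planar graph is not $H$-colorable if and only if it is not clean, or it has vertices $x,y$ such that
\begin{itemize}
\item every vertex of $B(x,y)$ is the hub of a piece with poles $x,y$, and
\item exactly one vertex of $B(x,y)$ has the label $*$.
\end{itemize}
This is a first-order condition.

Let $Q_j$ consist of a cycle of length $6j$, labeled $*,1,2,0,1,2,\dots,0,1,2$, and two vertices labeled $\top,\bot$ that are adjacent to the whole cycle. It is planar and $3$-colorable. By Lemma~\ref{lem:labels}, the planar graph $Q_j^*$ is clean and has only the prescribed labels. It is not $H$-colorable. Every subgraph that misses a vertex of the cycle is $H$-colorable, because its pieces form no directed cycle. If $(\mathcal F,H)$ were a restricted duality of planar graphs, some $F\in\mathcal F$ would map to $Q_j^*$. Its image would not be $H$-colorable, so $F$ would have at least $6j$ vertices. This is impossible for large $j$.
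\end{proof}

\begin{thebibliography}{99}

\bibitem{Atserias}
A.~Atserias, On digraph coloring problems and treewidth duality, European J. Combin. 29 (2008), 796--820.

\bibitem{Berger}
R.~Berger, The undecidability of the domino problem, Mem. Amer. Math. Soc. 66 (1966).

\bibitem{CE}
B.~Courcelle and J.~Engelfriet, Graph Structure and Monadic Second-Order Logic, Cambridge University Press, 2012.

\bibitem{Dawar}
A.~Dawar, Homomorphism preservation on quasi-wide classes, J. Comput. System Sci. 76 (2010), 324--332.

\bibitem{DE}
A.~Dawar and I.~Eleftheriadis, Preservation theorems on sparse classes revisited, Proceedings of MFCS 2024.

\bibitem{Erdos}
P.~Erd\H os, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.

\bibitem{GMSV}
H.~Gaifman, H.~Mairson, Y.~Sagiv and M.~Y. Vardi, Undecidable optimization problems for database logic programs, J. ACM 40 (1993), 683--713.

\bibitem{GR}
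D.~Giammarresi and A.~Restivo, Two-dimensional languages, in: Handbook of Formal Languages, vol.~3, Springer, 1997, 215--267.

\bibitem{KN}
G.~Kun and J.~Ne\v set\v ril, NP by means of lifts and shadows, Proceedings of MFCS 2007; arXiv:0706.3459.

\bibitem{LLT}
B.~Larose, C.~Loten and C.~Tardif, A characterisation of first-order constraint satisfaction problems, Log. Methods Comput. Sci. 3 (2007), no.~4.

\bibitem{Libkin}
L.~Libkin, Elements of Finite Model Theory, Springer, 2004.

\bibitem{Madelaine}
F.~R. Madelaine, Universal structures and the logic of forbidden patterns, Log. Methods Comput. Sci. 5 (2009), no.~2; arXiv:0904.2521.

\bibitem{Naserasr}
R.~Naserasr, Homomorphisms and edge-colourings of planar graphs, J. Combin. Theory Ser. B 97 (2007), 394--400.

\bibitem{Treedepth}
J.~Ne\v set\v ril and P.~Ossona de Mendez, Tree-depth, subgraph coloring and homomorphism bounds, European J. Combin. 27 (2006), 1022--1041.

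\bibitem{GradIII}
J.~Ne\v set\v ril and P.~Ossona de Mendez, Grad and classes with bounded expansion III. Restricted graph homomorphism dualities, European J. Combin. 29 (2008), 1012--1024.

\bibitem{NOdM}
J.~Ne\v set\v ril and P.~Ossona de Mendez, On first-order definable colorings, arXiv:1403.1995 (2014).

\bibitem{NT}
J.~Ne\v set\v ril and C.~Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), J. Combin. Theory Ser. B 80 (2000), 80--97.

\bibitem{RS5}
N.~Robertson and P.~D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{RS13}
N.~Robertson and P.~D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995), 65--110.

\bibitem{RS20}
N.~Robertson and P.~D. Seymour, Graph minors. XX. Wagner's conjecture, J. Combin. Theory Ser. B 92 (2004), 325--357.

\bibitem{Rossman}
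B.~Rossman, Homomorphism preservation theorems, J. ACM 55 (2008), no.~3, article 15.

\bibitem{Soare}
R.~I. Soare, Recursively Enumerable Sets and Degrees, Springer, 1987.

\end{thebibliography}
\end{document}
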